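\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Sharp Stability of Volterra Interconversion]{A Sharp Stability Theory for the Interconversion of Scalar Volterra Equations}
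\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interconversion sends the spectral measure of a scalar Volterra equation to that of its inverse. Darrow and Stepaniants showed that it is a continuous involution on several classes of equations with completely monotone or positive definite kernels. We determine its modulus of continuity, up to constant factors, between every pair of Wasserstein distances. An error $\delta$ in $\cW_p$ produces an error of order at most $\delta^{\min(1/q,\,p/(p+2))}$ in $\cW_q$, except when $(p,q)=(\infty,1)$, where the order is $\delta\log(1/\delta)$. Each of these rates is attained. In particular, the optimal H\"older exponent is $1/3$ in $\cW_1$ and $1/2$ in $\cW_2$. No regularity is assumed of the spectra. The same moduli govern difference equations, integral equations of both kinds, and integro-differential equations, and the exponent $1/3$ persists for matrix-valued kernels with a constant independent of dimension.
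\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We consider three families of convolution equations, each described by a non-negative measure $\lambda$, its \emph{spectrum}. The first has generalized completely monotone kernels:
\begin{equation}\tag{gCM}\label{eq:gCM}
y(t)=c_1\dot x(t)-c_0x(t)-\int_0^tK(t-\tau)x(\tau)\,d\tau,\qquad K(t)=\int e^{-at}\,d\lambda(a).
\end{equation}
Here $c_0\in\RR$, $c_1\geq0$, and $\lambda$ is a measure on $\RR$ with support bounded below. The second has generalized positive definite kernels:
\begin{equation}\tag{gPD}\label{eq:gPD}
y(t)=c_1\dot x(t)-ic_0x(t)+\int_0^tK(t-\tau)x(\tau)\,d\tau,\qquad K(t)=\int e^{-iat}\,d\lambda(a).
\end{equation}
The third is posed in discrete time, with $\lambda$ on the circle:
\begin{equation}\tag{dPD}\label{eq:dPD}
y(n)=\frac{ic_0-K(0)}2\,x(n)+\sum_{j=0}^nK(n-j)x(j),\qquad K(n)=\int e^{-in\theta}\,d\lambda(\theta).
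\end{equation}
Spectra of faster growth on $\RR$ give two further classes, which contain delay and fractional differential equations.

Darrow and Stepaniants \cite{DS} placed all five classes in one framework. Solving for $x$ gives another equation of the same type, with a new spectrum $\mu$, and the passage from $\lambda$ to $\mu$ is called \emph{interconversion}. Their central theorem \cite[Thm.~4.1]{DS} says that on the circle this is a weakly continuous involution $\cB$. They deduce continuity theorems for its counterparts $\cB_\RR$ and $\cB_{\rm reg}$ on the line \cite[Thms.~4.18 and 4.21]{DS}. These statements give no rate. Since a spectrum is usually measured, sampled, or replaced by a Prony series before it is interconverted, one would like to know how much accuracy the operation loses.

In the present work, we answer this question for all Wasserstein distances. For $1\leq p,q\leq\infty$, put
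\begin{equation}\label{eq:omega}
s\doteq1+\frac2p,\qquad
\omega_{p,q}(\delta)\doteq\begin{cases}
\delta^{1/\max(q,s)},&(p,q)\neq(\infty,1),\\
\delta\log(2+1/\delta),&(p,q)=(\infty,1).
\end{cases}
\end{equation}
Writing a bar for normalization to unit mass, we prove that
\[
\cW_q(\bar\mu,\bar\mu')\leq C_{p,q}\,\omega_{p,q}\big(\cW_p(\bar\lambda,\bar\lambda')\big)
\]
for any two spectra on the circle with the same mass and the same $c_0$, and that the bound is attained for every $p$, $q$, and $c_0$. Behind it lies a Lipschitz estimate: for $p<\infty$, interconversion is Lipschitz from $\cW_p$ to the dual of the H\"older class of order $s$, and to no such dual of lower order. No logarithm appears on the critical line $q=s$ until its endpoint $p=\infty$, where Cantor spectra force one.

We discuss related results in Section~\ref{sec:history}, fix notation in Section~\ref{sec:prelim}, and state our theorems in Section~\ref{sec:main}. Section~\ref{sec:variation} estimates the first variation of interconversion, and Section~\ref{sec:topologies} converts such estimates into transport bounds. We prove the upper bounds on the circle in Section~\ref{sec:circle} and on the line in Section~\ref{sec:line}. The extremal spectra are built in Section~\ref{sec:extremal}.

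\section{Prior Work}\label{sec:history}

Interconversion appears under different names in several fields. We have not found a sharp modulus of continuity for it in any of them, but each supplies ideas used below.

\subsection{Volterra Equations and Materials Science}
Formulas relating the relaxation and retardation spectra of a viscoelastic material go back to Gross \cite{Gross}, and were justified for second-kind equations by Loy and Anderssen \cite{LA}. The closest work to ours is \cite{DS}, whose notation we follow. Its Wasserstein estimates \cite[Sec.~6]{DS} concern the linear map from a spectrum to its kernel, rather than the map $\lambda\mapsto\mu$. In the time domain, the sensitivity of interconversion was studied by Anderssen, Davies, and de Hoog \cite{ADH}. Lang and Lu \cite{LL} bound the effect of kernel errors on trajectories under decay hypotheses.

\subsection{Operator Theory}
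The measures $\bar\lambda$ and $\bar\mu$ on the circle belong to one Aleksandrov--Clark family \cite{CMR}, and second-kind equations correspond to rank-one perturbations of self-adjoint operators. Such pairs of measures are known to satisfy a two-weight Poisson $A_2$ condition; see \cite{LT,LST}. This condition is the starting point of Lemma~\ref{lem:twoweight}.

Expressing variations through divided differences is standard in the theory of double operator integrals \cite{BS}. Our Lipschitz dependence on $c_0$ is a form of the Hilbert--Schmidt estimate of that theory. Similarly, our upper bound at $(p,q)=(\infty,1)$ is an instance of the familiar logarithmic bound for Lipschitz functions of operators; see Aleksandrov and Peller \cite[Sec.~7]{AP}, whose dyadic argument we use. The matching lower bound needs a separate construction, because only one matrix element and one special kind of perturbation are available here.

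\subsection{Probability and Optimal Transport}
The correspondence between first-kind and integro-differential equations is the self-energy transform of Boolean probability \cite{SW}. Estimates for this transform yield rates in the Boolean central limit theorem \cite{AS,MS}, where measures are compared with one fixed Bernoulli law. To pass from smooth test functions to Wasserstein distances, we use an inequality of Rio \cite{Rio} and a periodic version of it. Sharp comparisons of $\cW_1$ with Fourier coefficients on the circle were recently given in \cite{SHJK}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is either $\RR$ or $S^1=\RR/2\pi\mathbb Z$, with its usual distance $d$. Functions on $S^1$ are treated as periodic functions on $\RR$. We write $\cM_+(S^1)$ for the finite, nonzero, non-negative measures on $S^1$, and $\cM_+^{(1)}(\RR)$ for the nonzero, non-negative measures on $\RR$ that integrate $(1+|x|)^{-1}$. The mass of $\lambda$ is $\|\lambda\|$, and $\bar\lambda\doteq\lambda/\|\lambda\|$.

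\begin{definition}[Distances]
For probability measures $\sigma,\sigma'$ on $X$, the distance $\cW_p(\sigma,\sigma')$ is the infimum of $\|d\|_{L^p(\Pi)}$ over couplings $\Pi$ of $\sigma$ and $\sigma'$. For $r=n+\theta\geq1$, with $n$ an integer and $0<\theta\leq1$, put
\[
[f]_r\doteq\sup_{x\neq y}\frac{|f^{(n)}(x)-f^{(n)}(y)|}{|x-y|^\theta},\qquad
\|f\|_r\doteq[f]_r+\sum_{j\leq n}\|f^{(j)}\|_\infty .
\]
For a signed measure $\sigma$, put $\|\sigma\|_{-r}\doteq\sup\{\int f\,d\sigma\;|\;\|f\|_r\leq1\}$.
\end{definition}

Convolution with a Gaussian does not increase $[f]_r$ or $\|f\|_r$, so it suffices to test against entire functions that are real on $\RR$. We also use the usual dyadic decomposition
\begin{equation}\label{eq:dyadic}
f=\sum_{j\geq0}f_j,\qquad \|f_j\|_\infty\leq C_r2^{-jr}\|f\|_r,\qquad |f_j(z)|\leq e^{2^j|\Im z|}\|f_j\|_\infty .
\end{equation}
The $f_j$ are entire convolutions of $f$. They are real on $\RR$, periodic if $f$ is, and their sup norms are taken on $\RR$.

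\begin{definition}[Interconversion maps \cite{DS}]
For $\lambda\in\cM_+(S^1)$ and $|w|<1$, let $Q[\lambda](w)\doteq\int\frac{e^{i\theta}+w}{e^{i\theta}-w}\,d\lambda(\theta)$. We write $\cB[\lambda,c_0]=(\mu,\zeta_0)$ if
\[
(Q[\lambda]+ic_0)(Q[\mu]+i\zeta_0)\equiv1 .
\]
On the line, we write $\cB_\RR[\lambda,c_0,c_1]=(\mu,\zeta_0,\zeta_1)$ if
\[
\Big(c_0+c_1z+\int\frac{d\lambda(y)}{y-z}\Big)\Big(\zeta_0+\zeta_1z+\int\frac{d\mu(y)}{y-z}\Big)\equiv-\pi^2,\qquad \Im z>0 .
\]
\end{definition}

The two settings can be written in one form. Put
\[
k(t)\doteq\tfrac12\cot\tfrac t2,\quad S(t)\doteq2\sin\tfrac t2\quad\text{on }S^1,\qquad\quad k(t)\doteq\frac1t,\quad S(t)\doteq t\quad\text{on }\RR,
\]
so that $k'=-S^{-2}$. Define
\begin{equation}\label{eq:PhiGamma}
\Phi(z)\doteq\kappa_0+\kappa_1z+\int k(y-z)\,d\lambda(y),\qquad
\Gamma(z)\doteq-\frac1{\Phi(z)}=\eta_0+\eta_1z+\int k(a-z)\,d\nu(a).
\end{equation}
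On the line, $(\kappa_0,\kappa_1)=(c_0,c_1)$ and $\nu=\mu/\pi^2$. On the circle, $(\kappa_0,\kappa_1)=(-c_0/2,0)$ and $\nu=4\mu$, because $Q[\lambda](e^{iz})+ic_0=-2i\Phi(z)$. In both cases $\bar\nu=\bar\mu$. We write $M\doteq\|\nu\|$.

Let $\lambda$ be a compactly supported probability measure. Expanding \eqref{eq:PhiGamma} at $i\infty$ gives
\begin{equation}\label{eq:table}
(\eta_0,\eta_1,M)=\begin{cases}
\big(2c_0/(1+c_0^2),\;0,\;4/(1+c_0^2)\big)&\text{on }S^1,\\
\big(-\!\int y\,d\lambda,\;1,\;\Var\lambda\big)&\text{on }\RR,\ c_0=c_1=0,\\
\big(-1/c_0,\;0,\;1/c_0^2\big)&\text{on }\RR,\ c_0\neq0=c_1,\\
\big(0,\;0,\;1/c_1\big)&\text{on }\RR,\ c_1>0 .
\end{cases}
\end{equation}
In the last case, $\bar\nu$ has mean $-c_0/c_1$ and variance $1/c_1$. The last row holds for every $\lambda\in\cM_+^{(1)}(\RR)$, since then $-iy\Gamma(iy)\to1/c_1$ as $y\to\infty$.

Two standard facts about Herglotz functions will be used freely. First, pointwise convergence of the functions $\Phi$ implies vague convergence of the measures $\nu$. The convergence is weak if the supports stay bounded or the masses converge to $M$. Second, if $\lambda$ has finite support, then $\Phi$ is strictly increasing between its real poles. The measure $\nu$ then has one atom of weight $1/\Phi'(a)$ at each zero $a$ of $\Phi$, and no other mass. The same holds with $(\Phi,\lambda)$ and $(\Gamma,\nu)$ exchanged. For fixed $c_0$ and $c_1$, the number of atoms of $\nu$ depends only on the number of atoms of $\lambda$.

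\section{Main Results}\label{sec:main}

We begin on the circle, where no hypothesis on the spectra is needed, and then turn to the line and to the remaining classes. The symbols $s$ and $\omega_{p,q}$ always refer to \eqref{eq:omega}. Primed outputs correspond to primed inputs.

\subsection{Measures on the Circle and Discrete-Time Equations}
The number $\|\lambda\|+ic_0$ is sent by $\cB$ to its reciprocal, so only $\bar\mu$ needs to be estimated. This measure depends on $\bar\lambda$ and on the angle $\gamma\doteq\arg(\|\lambda\|+ic_0)\in(-\pi/2,\pi/2)$.

\begin{theorem}[Sharp modulus of $\cB$]\label{thm:circle}
Let $1\leq p,q\leq\infty$. For any $(\lambda,c_0)$ and $(\lambda',c_0')$ in $\cM_+(S^1)\times\RR$, we have
\[
\cW_q(\bar\mu,\bar\mu')\leq C_{p,q}\,\omega_{p,q}(\delta),\qquad \delta\doteq\cW_p(\bar\lambda,\bar\lambda')+|\gamma-\gamma'| .
\]
Conversely, fix any $c_0=c_0'\in\RR$. There is a $c>0$ such that, for every sufficiently small $\delta>0$, some finitely supported probability measures $\lambda,\lambda'$ satisfy
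\begin{equation}\label{eq:lower}
\cW_p(\lambda,\lambda')\leq\delta,\qquad \cW_q(\bar\mu,\bar\mu')\geq c\,\omega_{p,q}(\delta).
\end{equation}
\end{theorem}

Thus $\cB$ is $\frac13$-H\"older from $\cW_1$ to each $\cW_q$ with $q\leq3$, and $\frac12$-H\"older in $\cW_2$. It is not Lipschitz for any $p$ and $q$. For $q=\infty$, the theorem says that there is no modulus of continuity at all. Lipschitz continuity is recovered with smoother test functions:

\begin{theorem}[Loss of derivatives]\label{thm:dual}
Let $\delta$ be as in the first part of Theorem~\ref{thm:circle}, and let $1\leq r\leq3$. A bound
\[
\|\bar\mu-\bar\mu'\|_{-r}\leq C\delta
\]
holds for all inputs if and only if $r\geq1+2/p$ and $r>1$.
\end{theorem}

\begin{remark}
Testing against $e^{-in\theta}$ shows that, for $p<\infty$, the normalized resolvent kernels of \eqref{eq:dPD} differ by at most $C_p(1+n)^{1+2/p}\delta$ at time $n$. The resolvent is therefore reliable up to times of order $\delta^{-p/(p+2)}$.
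\end{remark}

The continuity theorem of \cite{DS} is proved for a class of nonlinear maps containing $u\mapsto1/u$ \cite[Prop.~7.11]{DS}. Our upper bound holds uniformly over that class.

\begin{corollary}[Holomorphic maps]\label{cor:maps}
Let $\Theta$ be a holomorphic map of the open right half-plane into itself. For a probability measure $\lambda$ on $S^1$, define $\mu$ by $\Re(\Theta\circ Q[\lambda])=\Re Q[\mu]$. Then
\[
\cW_q(\bar\mu,\bar\mu')\leq C_{p,q}\,\omega_{p,q}\big(\cW_p(\lambda,\lambda')\big),
\]
with $C_{p,q}$ independent of $\Theta$.
\end{corollary}

\subsection{Measures on the Line and Continuous-Time Equations}
Dividing \eqref{eq:gCM} or \eqref{eq:gPD} by $\|\lambda\|$ does not change $\bar\mu$, so for finite spectra we may take $\|\lambda\|=1$. As in \cite[Thm.~4.18]{DS}, first-kind, second-kind, and integro-differential equations are treated separately. For $R\geq2$, consider the triples $(\lambda,c_0,c_1)$ in which $\lambda$ is a probability measure on $[-R,R]$ and $|c_0|,c_1\leq R$. Among them, let
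\[
\begin{gathered}
E^0_R\doteq\{c_0=c_1=0,\ \Var\lambda\geq1/R\},\qquad E^1_R\doteq\{c_1=0,\ |c_0|\geq1/R\},\\
E^2_R\doteq\{c_1\geq1/R\}.
\end{gathered}
\]
Every compactly supported normalized triple with $\mu\neq0$ lies in one of these sets for large $R$.

\begin{theorem}[Sharp modulus of $\cB_\RR$]\label{thm:line}
Let $1\leq p,q\leq\infty$ and $i\in\{0,1,2\}$. For any two triples in $E^i_R$, we have
\[
\cW_q(\bar\mu,\bar\mu')\leq C_{p,q,R}\,\omega_{p,q}(\delta),\qquad\delta\doteq\cW_p(\lambda,\lambda')+|c_0-c_0'|+|c_1-c_1'| .
\]
Conversely, fix any $c_0\in\RR$ and $c_1\geq0$. There are $R$ and $c>0$ such that, for every sufficiently small $\delta$, \eqref{eq:lower} holds for two triples with these coefficients in the corresponding set $E_R^i$.
\end{theorem}

The lower bound on the variance cannot be dropped. With $c_0=c_1=0$, the nearby spectra $(1-\eps)\delta_0+\eps\delta_{\pm1}$ give $\bar\mu=\delta_{\pm(1-\eps)}$.

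For integro-differential equations, the critical estimate needs no restriction on support or mass. It therefore applies to singular kernels such as $t^{-1/2}$.

\begin{theorem}[Unbounded spectra]\label{thm:unbounded}
Fix $c_0\in\RR$, $c_1>0$, and $1\leq p<\infty$. Let $\Pi$ be a non-negative measure on $\RR^2$ with marginals $\lambda,\lambda'\in\cM_+^{(1)}(\RR)$. Then
\[
\cW_s(\bar\mu,\bar\mu')^s\leq C_p\Big(\frac1{c_1}\int|x-x'|^p\,d\Pi(x,x')\Big)^{1/p}.
\]
\end{theorem}

\begin{example}\label{ex:basic}
Take \eqref{eq:gPD} with $c_1=1$, $c_0=0$, $y=0$, and $x(0)=1$. The spectra $\lambda=h^2\delta_0$ and $\lambda'=h^2\delta_{3h/2}$ interconvert to
\[
\bar\mu=\tfrac12\delta_{-h}+\tfrac12\delta_h,\qquad\bar\mu'=\tfrac45\delta_{-h/2}+\tfrac15\delta_{2h}.
\]
The corresponding solutions are $\cos(ht)$ and $\frac45e^{iht/2}+\frac15e^{-2iht}$. Moving a mass $h^2$ through a distance of order $h$ has moved the whole output by at least $h/2$. Both sides in Theorem~\ref{thm:unbounded} are of order $h^s$.
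\end{example}

\subsection{Delay, Fractional, and Matrix-Valued Equations}
The delay and fractional classes of \cite{DS} allow any spectrum that integrates $(1+x^2)^{-1}$. Their interconversion map is $\cB_{\rm reg}=\Psi_{\rm reg}^{-1}\circ\cB\circ\Psi_{\rm reg}$. Here $\Psi_{\rm reg}$ carries $d\lambda(x)/\pi(1+x^2)$ to the circle by the Cayley map, adds an atom of weight $c_1/\pi$ at the image of infinity, and replaces $c_0$ by $-c_0/\pi$. Its range includes every pair whose measure has at least two points of support. Theorem~\ref{thm:circle} thus gives the following at once.

\begin{corollary}[Sharp modulus of $\cB_{\rm reg}$]
In the distances of Theorem~\ref{thm:circle}, pulled back by $\Psi_{\rm reg}$, the modulus of continuity of $\cB_{\rm reg}$ on its whole domain is of exact order $\omega_{p,q}$.
\end{corollary}

Finally, let $\lambda$ be a measure on $S^1$ with values in the positive semi-definite $m\times m$ matrices and with total mass $I$. By the matrix Herglotz theorem, $Q[\mu]=Q[\lambda]^{-1}$ defines another such measure $\mu$. Put
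\[
D(\lambda,\lambda')\doteq\sup_f\frac1m\operatorname{tr}\int f\,d(\lambda-\lambda'),
\]
where $f$ ranges over Hermitian-valued functions that are $1$-Lipschitz in operator norm. For scalar multiples of $I$, this is $\cW_1$.

\begin{proposition}[Matrix-valued kernels]\label{prop:matrix}
We have $D(\mu,\mu')\leq C\,D(\lambda,\lambda')^{1/3}$ with an absolute constant $C$. The exponent is optimal for every $m$.
\end{proposition}

\section{Variations in the Spectral Domain}\label{sec:variation}

In this section the coefficients are fixed, and the spectrum moves along a path
\begin{equation}\label{eq:path}
\lambda_t=\sum_jm_j\delta_{x_j+tv_j},\qquad0\leq t\leq1,
\end{equation}
with finitely many atoms. We write $\|v\|_p$ for the $\ell^p$ norm of $(v_j)$ with weights $m_j$. A dot denotes $d/dt$, and we often suppress the subscript $t$.

On the line, choose $R'$ so that all $\lambda_t$ and $\nu_t$ are supported in $[-R'+1,R'-1]$. Let $\cC_h$ be the positively oriented boundary of $[-R',R']\times[-h,h]$. On the circle, let $\cC_h$ consist of the two horizontal sides of $[0,2\pi]\times[-h,h]$, with the same orientation. For entire $f$ (periodic, on the circle), the residue theorem gives
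\[
I_f(t)\doteq\int f\,d\nu_t=-\frac1{2\pi i}\int_{\cC_h}f\,\Gamma_t\,dz .
\]
This is smooth in $t$, even when atoms collide. Since $\dot\Gamma=\Gamma^2\dot\Phi$, we obtain
\begin{equation}\label{eq:first}
\dot I_f=\sum_jm_jv_j\,g_f(x_j+tv_j),\qquad g_f(x)\doteq\frac1{2\pi i}\int_{\cC_h}\frac{f(z)\Gamma(z)^2}{S(z-x)^2}\,dz .
\end{equation}

We first estimate this variation at a single scale.

\begin{lemma}\label{lem:band}
Suppose that $|f(z)|\leq e^{N|\Im z|}\|f\|_\infty$, with $N\geq1$. Then
\[
|\dot I_f|\leq C(M+\eta_1)N\|v\|_\infty\|f\|_\infty,\qquad|\ddot I_f|\leq C'N^7\|v\|_\infty^2\|f\|_\infty .
\]
The constant $C$ is absolute on the circle and depends only on $R'$ on the line. The constant $C'$ depends also on upper bounds for $\|\lambda\|$, $M$, $|\eta_0|$, and $\eta_1$.
\end{lemma}

\begin{proof}
Take $h=1/N$. For real $y$, the quantity $|S(y-z)|^2\Im k(y-z)$ equals $\Im z$ on the line and $\sinh\Im z$ on the circle. Hence $|\dot\Phi|\leq\|v\|_\infty\Im\Phi/\Im z$. As $|\Gamma|^2\Im\Phi=\Im\Gamma$, it follows that
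\[
|\dot\Gamma|\leq\|v\|_\infty\frac{\Im\Gamma}{\Im z}.
\]
The integral of $\Im\Gamma/\Im z$ along a horizontal side is $\pi MN$ on the circle, and at most $\pi MN+2R'\eta_1$ on the line. On the vertical sides, $\Im\Gamma/\Im z\leq M+\eta_1$. This proves the first bound.

For the second, on $\cC_h$ we have $|\Gamma|\leq C'N$, $|\dot\Phi|\leq C'N^2\|v\|_\infty$, and $|\ddot\Phi|\leq C'N^3\|v\|_\infty^2$. Insert these in $\ddot\Gamma=2\Gamma^3\dot\Phi^2+\Gamma^2\ddot\Phi$.
\end{proof}

Summing single-scale bounds would cost a logarithm at the critical smoothness $s$. To avoid it, we organize the estimate by the mass of $\nu$ rather than by length. For the rest of the section let $p<\infty$, let $p'$ be its conjugate exponent, and put
\[
\alpha\doteq\max(2-s,0),\qquad\beta\doteq3-s-\alpha .
\]
Then $0\leq\alpha<1$, $\beta\geq0$, and $\alpha+\beta=2/p'<2$. Define
\[
U(x)\doteq\int\frac{d\nu(a)}{d(x,a)^\alpha},\qquad
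V(x)\doteq\iint\frac{d\nu(a)\,d\nu(b)}{\min\big(d(x,a),d(x,b)\big)^\alpha\max\big(d(x,a),d(x,b)\big)^\beta}.
\]

\begin{lemma}[Two-weight estimate]\label{lem:twoweight}
We have $\|V\|_{L^{p'}(\lambda)}\leq C_pM^{1+1/p}$. If $\|\lambda\|=1$, then also $\|U\|_{L^{p'}(\lambda)}\leq C_pM^{1-\alpha/2}$.
\end{lemma}

\begin{proof}
We may assume $M>0$. Let $B(x,r)$ denote the closed ball, and for $0<u<M$ set
\[
\rho_u(x)\doteq\min\{r\geq0\;|\;\nu(B(x,r))\geq u\}.
\]
At $z=a+ih$ we have $\Im\Phi\,\Im\Gamma\leq|\Phi\Gamma|=1$, and $\Im k(y-z)\geq h/(d(y,a)^2+h^2)$. Therefore
\[
\nu(B(a,h))\int\frac{d\lambda(x)}{(d(x,a)+h)^2}\leq2 .
\]
Letting $h$ decrease to $\rho_u(a)$ gives
\begin{equation}\label{eq:A2}
\int\frac{d\lambda(x)}{(d(x,a)+\rho_u(a))^2}\leq\frac2u .
\end{equation}
If $a\in B(x,\rho_u(x))$, then $\rho_u(a)\leq2\rho_u(x)$, so $d(x,a)+\rho_u(a)\leq3\rho_u(x)$. That ball has $\nu$-mass at least $u$, whence
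\[
\frac u{9\rho_u(x)^2}\leq\int\frac{d\nu(a)}{(d(x,a)+\rho_u(a))^2}.
\]
Integrating against $\lambda$ and applying \eqref{eq:A2}, we find
\begin{equation}\label{eq:packing}
\|1/\rho_u\|_{L^2(\lambda)}\leq\sqrt{18M}/u .
\end{equation}

The function $u\mapsto\rho_u(x)$ is the increasing rearrangement of $d(x,\cdot)$ with respect to $\nu$. Hence
\[
U=\int_0^M\rho_u^{-\alpha}\,du,\qquad V=2\int_0^M\!\!\int_0^w\rho_u^{-\alpha}\rho_w^{-\beta}\,du\,dw .
\]
Since $\alpha+\beta=2/p'$, the inequalities of Minkowski and H\"older, together with \eqref{eq:packing}, give
\[
\|V\|_{L^{p'}(\lambda)}\leq2(18M)^{1/p'}\int_0^M\!\!\int_0^wu^{-\alpha}w^{-\beta}\,du\,dw=C_pM^{1+1/p}.
\]
The integral converges because $\alpha<1$ and $\alpha+\beta<2$. If $\|\lambda\|=1$, then $\alpha p'\leq2$ gives $\|\rho_u^{-\alpha}\|_{L^{p'}(\lambda)}\leq(\sqrt{18M}/u)^\alpha$. Integrating in $u$ yields the bound for $U$.
\end{proof}

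The potentials $U$ and $V$ control divided differences, which we denote by $F[x_0,\dots,x_n]$.

\begin{lemma}\label{lem:divided}
Let $F$ be real and smooth on an interval containing $x,a,b$. Suppose that $0<|x-a|\leq|x-b|$. Then, with norms taken on that interval,
\[
|F[x,x,a]|\leq\frac{\|F\|_s}{|x-a|^\alpha},\qquad|F[x,x,a,b]|\leq\frac{2[F]_s}{|x-a|^\alpha|x-b|^\beta}.
\]
\end{lemma}

\begin{proof}
Let $n=\lceil s\rceil\in\{2,3\}$, and let $x_0\leq\dots\leq x_n$ with $x_0<x_n$. The recursion for divided differences and their mean value theorem give $\xi,\xi'\in[x_0,x_n]$ with
\[
|F[x_0,\dots,x_n]|=\frac{|F^{(n-1)}(\xi)-F^{(n-1)}(\xi')|}{(n-1)!\,(x_n-x_0)}\leq[F]_s(x_n-x_0)^{s-n}.
\]
If $s>2$, then $\alpha=0$, and this is the second bound. The first follows from $|F[x,x,a]|\leq\|F''\|_\infty$. If $s\leq2$, then $\beta=1$, and the display bounds both $|F[x,x,a]|$ and $|F[x,a,b]|$ by $[F]_s|x-a|^{-\alpha}$. Their difference is $(b-x)F[x,x,a,b]$, up to sign.
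\end{proof}

\begin{proposition}[Critical estimate]\label{prop:critical}
Let $f$ be entire and real on $\RR$, and periodic if $X=S^1$.
\begin{enumerate}
\item On the circle, if $\|\lambda\|=1$, then $\|g_f\|_{L^{p'}(\lambda)}\leq C_pM\|f\|_s$.
\item On the line, if $\|\lambda\|=1$, then $\|g_f\|_{L^{p'}(\lambda)}\leq C\|f\|_s$. Here $C$ depends only on $p$ and on upper bounds for $R'$, $M$, $|\eta_0|$, and $\eta_1$.
\item On the line, if $c_1>0$, then $\|g_f\|_{L^{p'}(\lambda)}\leq C_pM^{1+1/p}[f]_s$, whatever the mass of $\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x$ be an atom of $\lambda$. Since $\Gamma(x)=0$, it is not an atom of $\nu$. Write $L(z)=\eta_0+\eta_1z$, and recall that the residues of $F(z)/\prod_j(z-x_j)$ sum to $F[x_0,\dots,x_n]$. On the line, expanding $\Gamma^2$ in \eqref{eq:first} gives
\begin{equation}\label{eq:g}
g_f(x)=(fL^2)'(x)-2\int(fL)[x,x,a]\,d\nu(a)+\iint f[x,x,a,b]\,d\nu(a)\,d\nu(b).
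\end{equation}
Lemmas~\ref{lem:twoweight} and~\ref{lem:divided} now give (2). They also give (3), since $L=0$ when $c_1>0$.

On the circle we expand in the same way, with $L=\eta_0$. For each term, represent the points $x,a,b$ in a real interval of length at most $4\pi/3$. Their Euclidean distances are then at least their distances in $S^1$. The residues over one period sum to the corresponding divided difference in \eqref{eq:g}, with $f$ multiplied by $(z-x)^2/S(z-x)^2$, and by $(z-a)k(z-a)$ and $(z-b)k(z-b)$ when $a$ and $b$ occur. These factors have uniformly bounded derivatives of each order on the interval. Lemma~\ref{lem:divided} therefore gives
\[
|g_f|\leq C_p\|f\|_s\big(\eta_0^2+|\eta_0|U+V\big).
\]
By \eqref{eq:table}, we have $\eta_0^2\leq M\leq4$. Lemma~\ref{lem:twoweight} then bounds the $L^{p'}(\lambda)$ norm of the bracket by $C_p(M+M^{(3-\alpha)/2}+M^{1+1/p})\leq C_p'M$.
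\end{proof}

\section{Test Functions and Wasserstein Distances}\label{sec:topologies}

We now convert bounds in dual norms into transport bounds. The first part of the next lemma is due to Rio \cite{Rio}, and the second adapts it to the circle.

\begin{lemma}\label{lem:rio}
Let $1\leq r\leq3$, and let $\sigma,\sigma'$ be compactly supported probability measures on $X$.
\begin{enumerate}
\item On the line, $\cW_r(\sigma,\sigma')^r\leq C_r\sup\{\int f\,d(\sigma-\sigma')\;|\;[f]_r\leq1\}$.
\item On the circle, $\cW_r(\sigma,\sigma')^r\leq C\|\sigma-\sigma'\|_{-r}$. The same holds for measures on $[-R,R]$, with $C$ depending on $R$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of (2)]
An interval can be rescaled and placed isometrically in the circle, so it suffices to treat $S^1$. The case $r=1$ is Kantorovich--Rubinstein duality, so let $r>1$. Convolution with Fej\'er kernels does not increase the right side, and the left side converges. We may thus assume that $\sigma\neq\sigma'$ have trigonometric polynomial densities.

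Let $G$ be the periodic primitive of $\sigma-\sigma'$ with mean zero. It has finitely many zeros, and at least one. After a rotation, $G(0)=0$, so $G$ is the difference of the two distribution functions on $[0,2\pi]$. Let $(Y,Y')$ be the monotone coupling on this interval. A point $x$ lies strictly between $Y$ and $Y'$ with probability $|G(x)|$. In particular, almost surely no zero of $G$ does.

Between consecutive zeros $a<b$, define
\[
\varphi(x)\doteq\operatorname{sgn}G(x)\left(\frac{(x-a)(b-x)}{b-a}\right)^{r-1}.
\]
For $x$ between $Y$ and $Y'$, we have $|\varphi(x)|\geq\big(\frac12\min(|x-Y|,|x-Y'|)\big)^{r-1}$. The integral of $|\varphi|$ between $Y$ and $Y'$ is therefore at least $|Y-Y'|^r/48$. Taking expectations,
\[
\cW_r(\sigma,\sigma')^r\leq48\int_0^{2\pi}\varphi G\,dx .
\]

Let $f$ be the periodic primitive of $\varphi$ minus its mean, with $f(0)=0$. By scaling, $[f]_r$ is bounded by an absolute constant on each interval $(a,b)$. The function $\varphi$ vanishes at the endpoints, as does $\varphi'$ when $r>2$, so the pieces join to give $\|f\|_r\leq C$. Since $G$ has mean zero, $\int\varphi G\,dx=\int f'G\,dx=-\int f\,d(\sigma-\sigma')$.
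\end{proof}

\begin{corollary}\label{cor:convert}
Let $\sigma,\sigma'$ be probability measures on $S^1$ or $[-R,R]$, and let $\delta_p$ be non-decreasing in $p$. Suppose that
\begin{equation}\label{eq:dualbounds}
\|\sigma-\sigma'\|_{-s}\leq C_p\delta_p\quad(p<\infty),\qquad\|\sigma-\sigma'\|_{-1}\leq C\omega_{\infty,1}(\delta_\infty).
\end{equation}
Then $\cW_q(\sigma,\sigma')\leq C_{p,q}\,\omega_{p,q}(\delta_p)$ for all $p$ and $q$, with constants depending also on $R$ in the second case.
\end{corollary}

\begin{proof}
The case $q=\infty$ is trivial. For $p<\infty$, Lemma~\ref{lem:rio} gives $\cW_s^s\leq C\delta_p$. If $q\leq s$, use $\cW_q\leq\cW_s$. If $q>s$, use $\cW_q^q\leq C\cW_s^s$, which holds on a bounded space. For $p=\infty$ and $q>1$, apply this to a finite $p_1$ with $1+2/p_1\leq q$. The pair $(\infty,1)$ is the second hypothesis.
\end{proof}

\section{Stability on the Circle}\label{sec:circle}

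We prove the upper bounds here and leave their optimality to Section~\ref{sec:extremal}.

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:circle} and~\ref{thm:dual}]
Dividing $(\lambda,c_0)$ by $\|\lambda\|$ changes neither $\bar\mu$ nor $\gamma$. We may thus assume that $\|\lambda\|=\|\lambda'\|=1$ and $c_0=\tan\gamma$. We verify \eqref{eq:dualbounds} for $\bar\nu$ and $\bar\nu'$, changing first the spectrum and then the coefficient.

Suppose first that $c_0=c_0'$. Take an optimal coupling of $\lambda$ and $\lambda'$, partition $X^2$ into small cells, and collapse the mass of each cell to a point. This changes the cost by an arbitrarily small amount. By weak continuity, it is enough to treat a path \eqref{eq:path} from $\lambda$ to $\lambda'$, with $\delta$ replaced by $\|v\|_p$. The mass $M$ is constant along the path.

For $p<\infty$, H\"older's inequality, \eqref{eq:first}, and Proposition~\ref{prop:critical}(1) give
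\[
|\dot I_f|\leq\|v\|_p\|g_f\|_{L^{p'}(\lambda_t)}\leq C_pM\delta\|f\|_s .
\]
Integrating in $t$ yields $\|\bar\nu-\bar\nu'\|_{-s}\leq C_p\delta$.

For $p=\infty$, let $\|f\|_1\leq1$ and use \eqref{eq:dyadic}. Lemma~\ref{lem:band} and the trivial bound give
\[
\Big|\int f_j\,d(\bar\nu-\bar\nu')\Big|\leq C\min(\delta,2^{-j}).
\]
The sum over $j$ is at most $C\delta\log(2+1/\delta)$.

Next, keep a finitely supported $\lambda$ fixed and let $c_0$ vary with $t$, so that $\dot\Gamma=-\frac12\dot c_0\Gamma^2$. To differentiate $\int f\,d\bar\nu_t$ at a given time, we may subtract a constant from $f$ so that $\int f\,d\nu=0$ at that time. This at most doubles $\|f\|_1$, and the derivative becomes
\[
\frac{\dot I_f}M=\frac{\dot c_0}{2M}\cdot\frac1{2\pi i}\int_{\cC_h}f\Gamma^2\,dz .
\]
Expand $\Gamma^2$. The constant term contributes nothing, and the cross term contributes a multiple of $\int f\,d\nu=0$. The last term is an integral against $\nu\otimes\nu$ of first divided differences of $f$ times smooth factors, as in the proof of Proposition~\ref{prop:critical}. It is bounded by $CM^2\|f\|_1$. Since $M|\dot c_0|=4|\dot\gamma|$ by \eqref{eq:table}, we obtain
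\[
\|\bar\nu-\bar\nu'\|_{-1}\leq C|\gamma-\gamma'| .
\]
This extends to all $\lambda$ by weak continuity.

The triangle inequality now gives \eqref{eq:dualbounds}, and Corollary~\ref{cor:convert} gives the bound in Theorem~\ref{thm:circle}. The sufficiency in Theorem~\ref{thm:dual} is the first part of \eqref{eq:dualbounds}, applied with the finite exponent $2/(r-1)\leq p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:maps}]
The Herglotz representation provides $A\geq0$ and a non-negative measure $\tau$ such that
\[
\Re\Theta(u)=A\Re u+\int\Re\frac1{u+ic}\,d\tau(c).
\]
Hence $\mu=A\lambda+\int\mu_c\,d\tau(c)$, where $\mu_c$ is the measure in $\cB[\lambda,c]$. Its mass is $(1+c^2)^{-1}$, independently of $\lambda$. Thus $\bar\mu-\bar\mu'$ is an average of $\lambda-\lambda'$ and of the differences $\bar\mu_c-\bar\mu_c'$. Each of these satisfies \eqref{eq:dualbounds} with $\delta_p=\cW_p(\lambda,\lambda')$, with uniform constants. So does their average, and Corollary~\ref{cor:convert} applies.
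\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matrix}]
Let $f$ be a Hermitian-valued trigonometric polynomial of degree at most $N$. Put $z=x+i/N$, and evaluate all Cauchy transforms at $e^{iz}$. Comparing Fourier coefficients gives
\[
\operatorname{tr}\int f\,d(\mu-\mu')=\Re\frac1{2\pi}\int_0^{2\pi}\operatorname{tr}\big(f(z)(Q[\mu]-Q[\mu'])\big)\,dx .
\]
Since $Q[\mu]-Q[\mu']=Q[\mu](Q[\lambda']-Q[\lambda])Q[\mu']$, this equals $\operatorname{tr}\int H\,d(\lambda'-\lambda)$, where $H$ is the Hermitian part of
\[
\theta\mapsto\frac1{\pi i}\int_0^{2\pi}Q[\mu']f(z)Q[\mu]\,k(\theta-z)\,dx .
\]
In operator norm, $Q[\mu]$ and $Q[\mu']$ are bounded by $CN$, and $f(z)$ by $e\|f\|_\infty$. Also $\int_0^{2\pi}|k'(\theta-z)|\,dx\leq\pi N$. Thus $H$ has Lipschitz constant at most $CN^3\|f\|_\infty$.

Now let $f$ be $1$-Lipschitz, with $f(0)=0$ as we may assume. The decomposition \eqref{eq:dyadic} holds in operator norm with the same constants. It gives
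\[
D(\mu,\mu')\leq C\sum_{j\geq0}\min\big(4^jD(\lambda,\lambda'),2^{-j}\big)\leq CD(\lambda,\lambda')^{1/3}.
\]
Optimality follows from \eqref{eq:lower}, using scalar multiples of $I$.
\end{proof}

\section{Stability on the Real Line}\label{sec:line}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:line}]
Let $\lambda$ be any probability measure on $[-R,R]$, with coefficients allowed in $E^i_R$. Then $\Phi$ has no real zero with $|x|>2R^2$. Indeed, for $i=1,2$ its affine part dominates there, and for $i=0$ its integrand has one sign. We may therefore take $R'=2R^2+1$. By \eqref{eq:table}, the quantities $M$, $|\eta_0|$, and $\eta_1$ are bounded in terms of $R$. None of this uses the variance condition, so it remains true along the paths \eqref{eq:path}.

With the coefficients fixed, the argument of Section~\ref{sec:circle} applies, using Proposition~\ref{prop:critical}(2) and Lemma~\ref{lem:band}. It shows that the unnormalized difference $\nu-\nu'$ satisfies \eqref{eq:dualbounds}, with constants depending on $R$.

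Next we vary the coefficients. There is nothing to do for $i=0$. For $i=1$ we may assume that $c_0$ and $c_0'$ have the same sign, as otherwise $\delta\geq2/R$ and the claim is trivial. The segment joining the two pairs of coefficients is then allowed in $E^i_R$. Along it, $\dot\Phi=P$, where $P(z)=c_0'-c_0+(c_1'-c_1)z$. For finitely supported $\lambda$, the residue theorem gives
\[
\dot I_f=2\int f(a)P(a)(\eta_0+\eta_1a)\,d\nu(a)-\iint(fP)[a,b]\,d\nu(a)\,d\nu(b).
\]
Hence $\|\nu-\nu'\|_{-1}\leq C_R(|c_0-c_0'|+|c_1-c_1'|)$, and this passes to weak limits.

Thus $\nu-\nu'$ satisfies \eqref{eq:dualbounds} for any two triples in $E^i_R$. Testing against $f=1$ bounds $|M-M'|$ in the same way. By \eqref{eq:table}, both masses are at least $R^{-2}$. The bounds therefore pass to $\bar\nu-\bar\nu'$, and Corollary~\ref{cor:convert} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
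Suppose first that $\Pi$ has finite support. It defines a path \eqref{eq:path} with $\|v\|_p^p=\int|x-x'|^p\,d\Pi$, along which $M=1/c_1$. By \eqref{eq:first} and Proposition~\ref{prop:critical}(3),
\[
\Big|\int f\,d(\bar\nu-\bar\nu')\Big|\leq C_p\,c_1^{-1/p}\|v\|_p[f]_s .
\]
Lemma~\ref{lem:rio}(1) gives the claim.

In general, restrict $\Pi$ to large squares, where it is finite, and discretize finely. The costs of the approximations have upper limit at most that of $\Pi$, and the functions $\Phi$ and $\Phi'$ of the two marginals converge pointwise. The interconverted measures all have mass $1/c_1$, as do their limits, so they converge weakly. The result follows from the weak lower semicontinuity of $\cW_s$.
\end{proof}

\section{Extremal Spectra}\label{sec:extremal}

We treat the circle and the line together. Fix $c_0$, and also $c_1$ on the line. All spectra $\lambda$ below are finitely supported probability measures. On the line, their supports are uniformly bounded, and when $c_0=c_1=0$ their variances are bounded below. The resulting triples therefore lie in a fixed $E^i_R$. Constants may depend on $c_0$ and $c_1$.

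\subsection{Splitting an Atom}
Our first construction places Example~\ref{ex:basic} inside a fixed spectrum.

\begin{lemma}\label{lem:split}
For $p<\infty$ and all small $h>0$, there are $\lambda,\lambda'$ with $\cW_p(\lambda,\lambda')\leq h^s$ and $\cW_1(\bar\nu,\bar\nu')\geq ch$.
\end{lemma}

\begin{proof}
Let $\lambda_*=\frac12(\delta_0+\delta_1)$. Its function $\Phi_*$ has a unique zero $a\in(0,1)$, and $b\doteq\Phi_*'(a)>0$. For $t\in\{0,1\}$, put
\[
\lambda_{h,t}\doteq(1-h^2)\lambda_*+h^2\delta_{a+th}.
\]
Then $\cW_p(\lambda_{h,0},\lambda_{h,1})\leq h^{1+2/p}$.

The function $\Phi_{h,t}$ has exactly two zeros in $(0,1)$, one on each side of $a+th$. As $h\to0$,
\[
h^{-1}\Phi_{h,t}(a+h\xi)\to b\xi+\frac1{t-\xi},
\]
locally uniformly in $\xi\neq t$. The two zeros are therefore $a+h\xi+o(h)$, where $\xi$ runs over the two simple real roots of $b\xi(\xi-t)=1$. The equations for $t=0$ and $t=1$ have no common root. Thus both atoms of $\nu_{h,0}$ in $(0,1)$ lie at distance at least $ch$ from $\supp\nu_{h,1}$. By weak continuity, their total $\bar\nu_{h,0}$-mass is at least $\frac12\bar\nu_*(\{a\})$ for small $h$.
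\end{proof}

\subsection{Cantor Spectra}
For the remaining cases we prescribe $\nu$, and arrange that each of $n$ scales contributes equally to the first variation.

\begin{lemma}\label{lem:cantor}
For every $n\geq1$, there are a path \eqref{eq:path} with $\|v\|_\infty\leq1$ and a smooth $f$, constant near each atom of $\nu_0$, such that
\[
\|f\|_1\leq C,\qquad\|f\|_8\leq C8^{7n},\qquad\dot I_f(0)\geq cn .
\]
The constants, and the bounds on the supports, are independent of $n$.
\end{lemma}

\begin{proof}
Start with an interval $J_0$ of length $\ell_0$, and repeatedly replace each interval by its first and last eighths. Let $\nu$ place mass $2^{-n}M$ at the midpoint of each interval of generation $n$. Define $\Gamma$ by \eqref{eq:PhiGamma}, with $(\eta_0,\eta_1,M)$ as in \eqref{eq:table}; in the first-kind case, take $(0,1,1)$.

If $c_1>0$, choose $J_0$ so that $\bar\nu$ has mean $-c_0/c_1$ and variance $1/c_1$. Then $\ell_0$ lies between two positive constants. In the other cases, take $J_0=[0,\ell_0]$, with a small constant $\ell_0\leq1$ to be fixed below. Expanding $\Phi=-1/\Gamma$ at $i\infty$ shows that it has the prescribed coefficients and that its measure $\lambda$ has mass one. In the first-kind case, $\Var\lambda=1$. On the line, the zeros of $\Gamma$, which are the atoms of $\lambda$, are bounded independently of $n$.

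We first locate these atoms. An interval $J$ of generation $j<n$ has length $\ell=8^{-j}\ell_0$ and $\nu$-mass $m=2^{-j}M$. The rest of $\nu$ consists of pieces of mass $2^{i-1}m$, at distance at least $\frac348^i\ell$ from $J$, for $1\leq i\leq j$. For $x\in J$, it follows that
\begin{equation}\label{eq:far}
\int_{J_0\setminus J}\frac{d\nu(a)}{|a-x|}\leq\frac29\,\frac m\ell,\qquad\int_{J_0\setminus J}\frac{d\nu(a)}{|a-x|^2}\leq\frac m{\ell^2}.
\end{equation}
At $x=\inf J+\ell/4$, the two children of $J$ and \eqref{eq:far} give
\[
\int\frac{d\nu(a)}{a-x}\leq\Big(-2+\frac45+\frac29\Big)\frac m\ell<-\frac m{2\ell}.
\]
Symmetrically, the integral exceeds $m/2\ell$ at $\inf J+3\ell/4$.

The difference between $\Gamma(x)$ and this integral is zero if $c_1>0$. Otherwise it is bounded on $J_0$, independently of $n$ and $\ell_0$. Since $m/\ell\geq M/\ell_0$, a sufficiently small $\ell_0$ ensures that $\Gamma$ changes sign on the middle half of every $J$. Let $x_J$ be its zero there. This point is at distance at least $\ell/8$ from $\supp\nu$, so \eqref{eq:far} gives $\Gamma'(x_J)\leq Cm/\ell^2$. Hence
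\begin{equation}\label{eq:weight}
\lambda(\{x_J\})\geq c\,\ell^2/m .
\end{equation}

Now let $f$ be smooth and constant near each atom of $\nu$, and move only the atoms $x_J$. For small $t$, the number of atoms of $\nu_t$ is constant, and each stays near an atom of $\nu$. Thus \eqref{eq:first} holds at $t=0$, with $\cC_h$ replaced by small circles around the atoms of $\nu$ and $f$ by its local constant values. At a zero $x$ of $\Gamma$, we have
\[
\frac{\Gamma(z)}{S(z-x)}=\frac{\Gamma(z)-\Gamma(x)}{S(z-x)}=\eta_1+\int\frac{d\nu(a)}{S(a-z)S(a-x)}.
\]
Squaring and taking residues yields
\begin{equation}\label{eq:flux}
g_f(x)=\iint_{a\neq b}\frac{(f(a)-f(b))\,d\nu(a)\,d\nu(b)}{S(a-b)S(a-x)S(b-x)}-2\eta_1\int\frac{f(a)}{a-x}\,d\nu(a).
\end{equation}

Fix a smooth $\psi:\RR\to[0,1]$ equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac34,\infty)$. Put $f_J(x)\doteq\ell\,\psi((x-\inf J)/\ell)$. For $f=f_J$ and $x=x_J$, every contribution to \eqref{eq:flux} is non-positive. Keeping only pairs with one point in each child of $J$, and using $|S(t)|\leq|t|$, we get $|g_{f_J}(x_J)|\geq m^2/2\ell^2$. With \eqref{eq:weight}, this gives
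\[
\lambda(\{x_J\})\,|g_{f_J}(x_J)|\geq cm .
\]

Let $f=\chi\sum_J\eps_Jf_J$, summed over all generations $j<n$. Here the $\eps_J$ are independent random signs, and $\chi$ is a fixed smooth cutoff equal to one near $J_0$. The derivatives of the $f_J$ have disjoint supports, and the lengths of the intervals sum to at most $2\ell_0$. The stated bounds on $\|f\|_1$ and $\|f\|_8$ follow, for every choice of signs.

Averaging over the other signs first gives $\mathbb E|g_f(x_J)|\geq|g_{f_J}(x_J)|$. The masses $m$ sum to $M$ in each generation, so some choice of signs satisfies
\[
\sum_J\lambda(\{x_J\})\,|g_f(x_J)|\geq cnM .
\]
Give $x_J$ the velocity $\operatorname{sgn}g_f(x_J)$, and keep all other atoms fixed.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:circle}, \ref{thm:dual}, and~\ref{thm:line}]
If $p<\infty$ and $q\leq s$, apply Lemma~\ref{lem:split} with $h=\delta^{1/s}$, and use $\cW_q\geq\cW_1$.

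For the other cases, take the path of Lemma~\ref{lem:cantor}, which satisfies $\cW_p(\lambda_0,\lambda_t)\leq t$ for every $p$. Summing Lemma~\ref{lem:band} over the decomposition \eqref{eq:dyadic} with $r=8$ shows that $I_f$ is twice continuously differentiable, with $|\ddot I_f|\leq C8^{7n}$. The mass of $\nu_t$ is constant, except in the first-kind case, where it equals $\Var\lambda_t=1+O(t)$. Therefore, for small $t$,
\begin{equation}\label{eq:taylor}
\int f\,d(\bar\nu_t-\bar\nu_0)\geq(cn-C)\,t-C8^{7n}t^2 .
\end{equation}

For $(p,q)=(\infty,1)$, take $t=\delta$ and $n=\lfloor\log(1/\delta)/(7\log8)\rfloor$. Since $\|f\|_1\leq C$, we obtain $\cW_1(\bar\nu_0,\bar\nu_\delta)\geq c\,\delta\log(1/\delta)$ for small $\delta$.

For $q>s$, fix $n$ so large that $cn-C>0$. Choose disjoint closed intervals around the atoms of $\nu_0$, on each of which $f$ is constant. For small $t$, they also carry $\nu_t$. By \eqref{eq:taylor}, the normalized mass of one of them changes by at least $ct$. Any coupling must move this much mass across a gap of fixed length. Thus $\cW_q(\bar\nu_0,\bar\nu_t)\geq ct^{1/q}$, including when $q=\infty$. This proves \eqref{eq:lower} in every case.

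Finally, suppose that the bound of Theorem~\ref{thm:dual} holds for some $r$. Lemma~\ref{lem:rio} then gives $\cW_1(\bar\mu,\bar\mu')\leq C\delta^{1/r}$. Comparing with \eqref{eq:lower} for $q=1$ forces $r\geq1+2/p$ if $p<\infty$, and $r>1$ if $p=\infty$.
\end{proof}

\section{Perspectives and Future Directions}

Our results fix the order of the worst-case error for scalar interconversion, but we have made no attempt to find the best constants. The scale-invariant inequality of Theorem~\ref{thm:unbounded} seems the natural place to look for them. On the line, our Euclidean estimates for integral equations assume bounded support; unbounded spectra of that kind are covered only through the Cayley map. For matrix-valued kernels we have treated only $p=q=1$, and it is not clear which distance should replace $\cW_p$ in general.

On the applied side, the extremal perturbations of Section~\ref{sec:extremal} are highly structured. Spectra that come from independent sampling, or whose interconversions are known to be spread out, may be considerably better conditioned. Sharp rates in those settings would complement the uniform bounds given here.

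\end{document}
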